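\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,bm}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Tr}{\mathrm{Tr}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\Inc}[1]{H^{{\rm Inc}\,(#1)}}

\title{Process dependence of the gluon Sivers function in inclusive $\bm{pp}$ collisions: hard functions beyond leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hard functions of the $f$- and $d$-type gluon Sivers distributions in the color gauge invariant generalized parton model (CGI-GPM) are known for tree-level $2\to2$ scattering. We derive a formula that gives them for tree amplitudes of any multiplicity, with arbitrary masses and number of colors. We obtain all real-emission and virtual gluon Sivers hard functions at the next order for color-singlet $J/\psi$, $D$ meson, pion and direct photon production, together with bounds valid at every order. We also show that real and virtual terms leave a universal soft singularity, which the model by itself cannot cancel.
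\end{abstract}

\section{Introduction and formalism}

The transverse single-spin asymmetries (SSAs) measured at RHIC are one of the few sources of information on the motion of gluons in a polarized proton. For $p^\uparrow p\to h\,X$ the observable is
\begin{equation}
A_N=\frac{\d\sigma^\uparrow-\d\sigma^\downarrow}{\d\sigma^\uparrow+\d\sigma^\downarrow}\equiv\frac{\d\Delta\sigma}{2\,\d\sigma}\,.
\end{equation}
In the generalized parton model (GPM)~\cite{GPM} its numerator is generated by the Sivers function~\cite{Sivers}, multiplied by the unpolarized hard function $H^U$. The CGI-GPM~\cite{GK} adds one eikonal gluon from the remnant of the polarized proton. This gluon couples to the other incoming parton $b$ (initial state interaction) or to the observed parton $c$ (final state interaction). When the active parton $a$ is a gluon, two Sivers functions appear~\cite{BM,DMPT}:
\begin{equation}
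\d\Delta\sigma\propto\sum_{b,c}\ \sum_{r=f,d}\Big(-\frac{k_{\perp a}}{M_p}\cos\phi_a\Big)f_{1T}^{\perp g\,(r)}\otimes f_{b/p}\otimes \Inc{r}_{gb\to c+\dots}\otimes D_{h/c}\,.
\end{equation}
Here $k_{\perp a}$ and $\phi_a$ are the modulus and azimuth of the gluon transverse momentum, $M_p$ is the proton mass, and $f_{b/p}$ and $D_{h/c}$ are unpolarized distribution and fragmentation functions.

The leading order (LO) functions $\Inc{f/d}$ for $h=J/\psi,D,\pi,\gamma$ were computed diagram by diagram in Refs.~\cite{DMPT,DFMPT} and collected by Pisano {\it et al.}~\cite{source}. Color-octet quarkonium channels were added in Ref.~\cite{NRQCD}, still at LO. The collinear twist-three calculations of the three-gluon contribution to these asymmetries, including the recent one for $J/\psi$~\cite{CY}, are also at lowest order.

The closest work beyond LO concerns back-to-back jets. For the quark Sivers function, collinear and soft emissions were studied in Refs.~\cite{QVY,LRVY} and color-space hard matrices in Ref.~\cite{KLST}. Bury, Kotko and Kutak~\cite{BKK} derived the gauge links of gluon distributions for five- and six-parton tree processes. There all outgoing partons carry the same link, so the final state interaction of one observed parton is not separated out.

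This paper contains the following results, which to our knowledge are new.
\begin{itemize}
\item Equations~\eqref{eq:redU}--\eqref{eq:redd} give both hard functions for any tree amplitude of quarks, gluons and photons.
\item Sections~\ref{sec:psi}--\ref{sec:gamma} give them for every gluon-initiated $2\to3$ and one-loop $2\to2$ channel of the four processes. The massless $2\to3$ results are closed functions of the momenta. The others are expressed through the partial amplitudes that also enter the unpolarized cross section.
\item Equation~\eqref{eq:bounds} bounds the hard functions for $J/\psi$ and photons at any order.
\item Equation~\eqref{eq:soft} gives the soft singularity left in the sum of real and virtual terms.
\end{itemize}
Throughout, we define the model at higher orders by the same rule as at LO: a single eikonal gluon, attached to the external leg $b$ or $c$.

\section{Single spin asymmetries beyond leading order}

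We take all momenta and colors as outgoing, so that an incoming quark counts as an antiquark. We write $s_{ij}=2p_i\cdot p_j$, $N\ge3$ for the number of colors, and
\[
C_F=\frac{N^2-1}{2N}\,,\qquad \lambda=\frac{N^2-4}{2N}\,.
\]
Following Ref.~\cite{CS}, the amplitude is a color-singlet vector $|\M\rangle$. The charge $\T_k^A$ acts on leg $k$ as $t^A$ for a quark, $-(t^A)^T$ for an antiquark and $(T^A)_{BC}=-if^{ABC}$ for a gluon. On a gluon we also need $(\D^A)_{BC}=d^{ABC}$. We set $\T_{ij}=\T_i\cdot\T_j$. Spin sums and a common normalization are understood, so that $H^U=\langle\M|\M\rangle$.

The rules of Ref.~\cite{source} insert $\T_c^C$ or $-\T_b^C$ in the amplitude. They replace the color average $\delta_{AA'}/(N^2-1)$ of gluon $a$ by $(T^C)_{AA'}/[N(N^2-1)]$ or by $d^{CAA'}/[2\lambda(N^2-1)]$, where $A$ is the index in the amplitude. Hence
\begin{equation}
\Inc{f/d}=h_c^{(f/d)}-h_b^{(f/d)},\qquad
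h_k^{(f)}=-\frac1N\langle\M|\T_a\cdot\T_k|\M\rangle,\qquad
h_k^{(d)}=\frac1{2\lambda}\langle\M|\D_a\cdot\T_k|\M\rangle .
\label{eq:h}
\end{equation}
The function $h_k^{(f)}$ is a color-correlated square of the kind used in subtraction methods~\cite{CS}. The operator $\D_a\cdot\T_k$ is known from the study of super-leading logarithms~\cite{BNSS}.

Color conservation and $\D_a\cdot\T_a=0$ imply
\begin{equation}
\sum_{k\ne a}h_k^{(f)}=H^U,\qquad \sum_{k\ne a}h_k^{(d)}=0 .
\label{eq:sum}
\end{equation}
If several partons are observed, their $h_c$ are added. If all are observed, Eq.~\eqref{eq:sum} gives $H^U-2h_b^{(f)}$ and $-2h_b^{(d)}$, which extend the gluonic pole cross sections of Ref.~\cite{BM}. Since $\D_a\cdot\T_k$ is odd under charge conjugation, $h_k^{(d)}=0$ whenever the external particles are only gluons, photons and $J/\psi$.

\paragraph{Bounds at any order.}
Let $H_R\ge0$ be the part of $H^U$ in which the pair $(a,k)$ is in the representation $R$, named after its $SU(3)$ dimension. On this part $\T_{ak}=\frac12(C_R-N-C_k)$, where $C$ denotes the quadratic Casimir.

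For a gluon $k$ the eigenvalues are $-N,-N/2,0,1,-1$ on $1,\ 8,\ 10\oplus\overline{10},\ 27,\ 0$. The last representation is absent for $N=3$. For a quark they are $-N/2,-1/2,1/2$ on $3,\bar6,15$. Moreover, $2t^At^B=\delta^{AB}/N+(d+if)^{ABC}t^C$ gives $\D_a\cdot\T_q=\T_{aq}-1/N+2C_F\Pi_3$, with $\Pi_3$ the triplet projector. Therefore
\begin{gather}
h_g^{(f)}=H_1+\frac{H_8}2-\frac{H_{27}-H_0}N\,,\nonumber\\
h_q^{(f)}=\frac{H_3}2+\frac{H_{\bar6}-H_{15}}{2N}\,,\qquad
h_q^{(d)}=\frac{H_3}2-\frac{H_{\bar6}}{2(N-2)}+\frac{H_{15}}{2(N+2)}\,.
\label{eq:channels}
\end{gather}
For an antiquark $h^{(d)}$ changes sign. If the observed particle is colorless, then $h_c=0$, and for $N=3$
\begin{equation}
gg:\ \ -1\le\frac{\Inc f}{H^U}\le\frac13\,;\qquad\quad
gq,\ g\bar q:\ \ -\frac12\le\frac{\Inc f}{H^U}\le\frac16\,,\quad \frac{|\Inc d|}{H^U}\le\frac12\,.
\label{eq:bounds}
\end{equation}
These bounds hold for the square of any amplitude, whatever its multiplicity and loop order. In particular, the GPM ratio $+1$ is never approached.

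\paragraph{Tree amplitudes of any multiplicity.}
Resolve each four-gluon vertex into cubic color structures. The color factor of any diagram then arises by attaching $a$ to one line of a tree built on the other partons. Cutting that line splits the partons into two sets. By invariance of the vertices, the attachment equals $\pm\sum_j\T_j^A$ over one set. Thus
\begin{equation}
|\M^A\rangle=\sum_{j\neq a}\T_j^A\,|m_j\rangle ,
\label{eq:dec}
\end{equation}
where the $|m_j\rangle$ lie in the span of the tree color factors of the process without $a$. This is exact: no soft limit has been taken. Because $\sum_j\T_j^A$ annihilates singlets, only the differences $m_{ij}=m_i-m_j$ matter.

Define
\[
[\mathbf O]_{ij}=\langle m_{ij}|\mathbf O|m_{ij}\rangle,\qquad
\mathbf f_{ijk}=f^{ABC}\T_i^A\T_j^B\T_k^C,\qquad
\mathbf d_{ijk}=d^{ABC}\T_i^A\T_j^B\T_k^C .
\]
The symmetric tripoles $\mathbf d_{ijk}$ also occur in soft quark pair emission~\cite{CC}. Our general result is
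\begin{align}
H^U&=-\sum_{i<j}[\T_{ij}]_{ij}\,,\label{eq:redU}\\
h_k^{(f)}&=P_k+\Theta_k\,,\qquad P_k=-\frac12\sum_{j\ne k}[\T_{jk}]_{jk}\,,\qquad
\Theta_k=-\frac2N\sum_{\substack{i<j\\ i,j\ne k}}\Im\langle m_{ik}|\mathbf f_{ijk}|m_{jk}\rangle\,,\label{eq:redf}\\
h_k^{(d)}&=-\frac1{2\lambda}\sum_{i<j}[\mathbf d_{ijk}]_{ij}\,.\label{eq:redd}
\end{align}
The sums run over the colored partons other than $a$, and in Eq.~\eqref{eq:redd} $i$ or $j$ may equal $k$.

To prove this, let $K_{ij}=K_{ji}$ be operators with $\sum_jK_{ij}=0$ on singlets. Expanding the differences gives
\[
\sum_{i,j}\langle m_i|K_{ij}|m_j\rangle=-\sum_{i<j}[K_{ij}]_{ij}\,.
\]
The choice $K_{ij}=\T_{ij}$ yields Eq.~\eqref{eq:redU}. The choice $K_{ij}=\mathbf d_{ijk}$ yields Eq.~\eqref{eq:redd}. It is admissible even when legs coincide, since a commutator of two charges vanishes on contraction with $d^{ABC}$.

For the $f$-type, shift all $m_j$ so that $m_k=0$. Then
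\[
Nh_k^{(f)}=\sum_{i,j\ne k}\langle m_{ik}|\,if^{ABC}\T_i^A\T_j^B\T_k^C\,|m_{jk}\rangle .
\]
The terms with $i=j$ give $P_k$, because $if^{ABC}\T_j^A\T_j^B=-\frac N2\T_j^C$. For $i\ne j$ the operator $\mathbf f_{ijk}$ is Hermitian and antisymmetric in $i,j$, so these terms pair up into $\Theta_k$. This completes the proof.

\paragraph{Four colored partons.}
Both the virtual corrections and, through Eqs.~\eqref{eq:redU}--\eqref{eq:redd}, the real ones require only four-parton color algebra. For gluons $1,2$, a quark $3$ and an antiquark $4$, a complete basis is
\[
e_x=(t^1t^2)_{34},\qquad e_y=(t^2t^1)_{34},\qquad e_z=\Tr(t^1t^2)\,\delta_{34}.
\]
In units of $(N^2-1)/4N$ one has $\langle e_x|e_x\rangle=N^2-1$, $\langle e_x|e_y\rangle=-1$, $\langle e_x|e_z\rangle=N$ and $\langle e_z|e_z\rangle=N^2$, and likewise with $x\leftrightarrow y$. The Fierz identity gives
\begin{align}
\T_{13}\,(e_x,e_y,e_z)&=\Big(-\tfrac N2e_x,\ \ \tfrac12e_z,\ \ \tfrac12(e_y-e_x)\Big),\nonumber\\
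\D_1\cdot\T_3\,(e_x,e_y,e_z)&=\Big(\lambda e_x,\ \ \tfrac12e_z-\tfrac1N(e_x+e_y),\ \ \tfrac12(e_x+e_y)-\tfrac1Ne_z\Big).
\label{eq:act}
\end{align}
For a vector $xe_x+ye_y+ze_z$ we abbreviate
\begin{gather}
X=|x|^2,\qquad Y=|y|^2,\qquad Z=|x+y|^2,\qquad I=2\,\Re\bar xy,\nonumber\\
U=N^2X-Z,\qquad U'=N^2Y-Z,\qquad G=N^2(X+Y),\qquad E=X+Y-(1+N^{-2})Z .
\end{gather}
Let gluon 1 be $a$ and call gluon 2 simply $g$. Equation~\eqref{eq:act}, charge conjugation and Eq.~\eqref{eq:sum} give, {\em at any loop order},
\begin{align}
H^U&=G-Z+N^2|z|^2+2N\,\Re\bar z(x+y),\nonumber\\
h_q^{(f/d)}&=\tfrac12U+N\,\Re\bar z(x\mp y),\qquad\quad
h_{\bar q}^{(f/d)}=\pm\big[\tfrac12U'+N\,\Re\bar z(y\mp x)\big],\nonumber\\
h_g^{(f)}&=\tfrac12\big(H^U+|x+y+Nz|^2\big),\qquad h_g^{(d)}=\tfrac12N^2(Y-X).
\label{eq:four}
\end{align}

For a tree process with five colored partons, removing $a$ leaves one of the three cases of Table~\ref{tab}. In each of them $m_j=x_je_x+y_je_y$. The entries are obtained as follows.
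\begin{itemize}
\item Case I follows from Eq.~\eqref{eq:act}, the exchange $1\leftrightarrow2$ and color conservation.
\item In case II, $e_x$, $e_y$ and $e_x-e_y$ are eigenvectors of $\T_{13}$, $\T_{23}$ and $\T_{12}$, respectively, with eigenvalue $-N/2$. Color conservation and the antisymmetry of $f^{ABC}$ fix the other dipoles. Both $\T_{23}e_x$ and $\T_{13}e_y$ equal the adjoint box, whose squared norm is $N^2(N^2-1)(N^2+12)/8$.
\item In case III, $\T_{12}e_x=e_x/2N$ and $\T_{13}e_x=\frac12(e_y-e_x/N)$. The action on $e_y$ follows from $2\leftrightarrow4$.
\end{itemize}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{c|c|c|c}
 & I: $g_1g_2q_3\bar q_4$ & II: $g_1g_2g_3g_4$ & III: $q_1\bar q_2q_3\bar q_4$\\\hline
$e_x$ & $(t^1t^2)_{34}$ & $(T^1T^2)_{34}$ & $t^A_{12}t^A_{34}$\\
$e_y$ & $(t^2t^1)_{34}$ & $(T^2T^1)_{34}$ & $t^A_{14}t^A_{32}$\\
unit & $(N^2-1)/4N$ & $N^2(N^2-1)/2$ & $(N^2-1)/4$\\\hline
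$\langle e_x|e_x\rangle,\ \langle e_x|e_y\rangle$ & $N^2-1,\ -1$ & $2,\ 1$ & $1,\ -1/N$\\
$\T_{12}$ & $-\frac N2G$ & $-\frac N2(X+Y)$ & $\frac1{2N}[X-(N^2-2)Y-I/N]$\\
$\T_{34}$ & $\frac N2E$ & as $\T_{12}$ & as $\T_{12}$\\
$\T_{13},\ \T_{24}$ & $-\frac N2U$ & $-\frac N2(X+Z)$ & $\frac1{2N}[(N+1/N)I-2X-2Y]$\\
$\T_{14},\ \T_{23}$ & $-\frac N2U'$ & $-\frac N2(Y+Z)$ & $\frac1{2N}[Y-(N^2-2)X-I/N]$\\
$\kappa$ & $N^2/2$ & $3$ & $-(N^2-1)/4N$
\end{tabular}
\caption{Expectation values of the dipoles on $xe_x+ye_y$, and the tripole constant $\kappa$.}
\label{tab}
\end{table}

Next, $\mathbf f_{ijk}=-i[\T_{ik},\T_{jk}]$, so color conservation gives $\mathbf f_{ijk}=\epsilon_{ijkl}\mathbf f_{123}$. The commutator is antisymmetric in the real basis $e_x,e_y$. Its only independent element is $\langle e_x|\mathbf f_{123}|e_y\rangle=i\kappa$, where
\[
\kappa=\langle\T_{23}e_x|\T_{13}e_y\rangle-\langle\T_{13}e_x|\T_{23}e_y\rangle .
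\]
The three terms of $\Theta_k$ then combine into
\begin{equation}
\Theta_k=-\frac{2\kappa}N\,\epsilon_{ijkl}\,\Re\big(\bar x_{il}\,y_{jl}-\bar y_{il}\,x_{jl}\big).
\label{eq:theta}
\end{equation}
Here $(i,j,l)$ is any one ordering of the other three legs, $x_{ij}=x_i-x_j$ and $y_{ij}=y_i-y_j$.

For the $d$-type, $d^{ABC}\T^A\T^B$ equals $\pm\lambda\T^C$ on a quark (antiquark) and $\frac N2\D^C$ on a gluon. This fixes $\mathbf d_{iij}$. The remaining tripoles follow from
\begin{equation}
\mathbf d_{ijk}+\mathbf d_{ijl}=-\mathbf d_{iij}-\mathbf d_{ijj}.
\label{eq:dcons}
\end{equation}
In case I, Eq.~\eqref{eq:act} gives, as quadratic forms on the span of $e_x$ and $e_y$,
\[
\mathbf d_{113}=-\lambda\T_{13},\qquad \mathbf d_{114}=\lambda\T_{14},\qquad \mathbf d_{112}=\lambda(\T_{13}-\T_{14}),
\]
and the same with $1\leftrightarrow2$. The right side of Eq.~\eqref{eq:dcons} is then zero for every pair, so all $\mathbf d_{ijk}$ with distinct legs vanish.

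In case III the solution is $\mathbf d_{123}=\mathbf d_{134}=-\mathbf d_{124}=-\mathbf d_{234}=-\lambda\T_{13}$. It gives
\begin{equation}
\text{III:}\qquad h_k^{(d)}=\pm\Big\{P_k+\tfrac12\big([\T_{13}]_{k'i}+[\T_{13}]_{k'j}-[\T_{13}]_{ij}\big)\Big\}.
\label{eq:III}
\end{equation}
The sign is $+$ for a quark and $-$ for an antiquark, $k'$ is the other leg of the same kind, and $i,j$ are the remaining two.

\subsection{$p^\uparrow p\to J/\psi\,X$}
\label{sec:psi}

In the color-singlet mechanism $H^{\rm Inc}=-h_b$. Since the $J/\psi$ is odd under charge conjugation, the color tensor of $gg\to J/\psi\,g$ is $d^{ABC}$ at every loop order. The LO relations $\Inc f=-\frac12H^U$ and $\Inc d=0$ therefore hold for all virtual corrections.

For $gg\to J/\psi\,gg$ we use the Fierz rule
\begin{align}
\T_{ak}\,\Tr(t^a\,u\,t^k\,v)=\tfrac12\big[&\Tr(t^av)\Tr(ut^k)+\Tr(t^au)\Tr(t^kv)\nonumber\\
&-\Tr u\;\Tr(t^at^kv)-\Tr v\;\Tr(t^aut^k)\big],
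\label{eq:trace}
\end{align}
where $u$ and $v$ are products of generators. Charge conjugation allows only three tensors,
\[
R_j=\Tr(t^at^it^jt^l)-\Tr(t^lt^jt^it^a),
\]
labeled by the gluon $j$ opposite to $a$. Double traces cancel in the difference, so $\T_{ak}R_k=0$ and $\T_{ak}R_j=-\frac N2R_j$ for $j\ne k$. The $R_j$ are thus orthogonal, and by symmetry they have equal norms.

Write $\M=\sum_jA_jR_j$ and call the final gluons $1$ and $2$. At any loop order,
\begin{equation}
\Inc f_{gg\to J/\psi gg}=-\frac12\,\frac{|A_1|^2+|A_2|^2}{|A_1|^2+|A_2|^2+|A_b|^2}\,H^U,\qquad \Inc d_{gg\to J/\psi gg}=0 .
\label{eq:psigg}
\end{equation}

The channels with a light quark line start at order $\alpha_s^4$. At least three gluons must couple to the charm line, so at this order exactly one couples to the light quark. The color tensor is then unique, $d^{12A}t^A_{34}=e_x+e_y-\frac2Ne_z$. Setting $x=y=1$ and $z=-2/N$ in Eq.~\eqref{eq:four} gives
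\begin{align}
\Inc f_{gq\to J/\psi qg}&=-\frac14\,H^U, &\Inc d_{gq\to J/\psi qg}&=\frac{N^2-12}{4(N^2-4)}\,H^U,\nonumber\\
\Inc f_{gg\to J/\psi q\bar q}&=-\frac12\,H^U, &\Inc d_{gg\to J/\psi q\bar q}&=0 .
\end{align}
These ratios are constant over the whole phase space. For an incoming antiquark $\Inc d$ changes sign. Finally, for $gg\to J/\psi\,c\bar c$, Eq.~\eqref{eq:four} gives
\begin{equation}
\Inc f=-\tfrac12\big(H^U+|x+y+Nz|^2\big),\qquad \Inc d=\tfrac12N^2(X-Y),
\end{equation}
where $|x+y+Nz|^2=H_1\le H^U$.

Two conclusions follow. First, $\Inc f\le0$ at every point in every real-emission channel, so the LO sign reversal with respect to the GPM persists there. Second, the decoupling of $f_{1T}^{\perp g\,(d)}$ found at LO does not persist. This function enters with weight $-3/20$ for $N=3$, multiplied by the valence distribution $f_{q/p}-f_{\bar q/p}$.

\subsection{$p^\uparrow p\to D\,X$}

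For $gg\to c\bar c$, Eq.~\eqref{eq:four} gives at any loop order
\begin{align}
\Inc f_{gg\to c\bar c}&=-\tfrac12(N^2Y+Z)-N^2|z|^2-N\,\Re\bar z(x+3y),\nonumber\\
\Inc d_{gg\to c\bar c}&=\tfrac12\big[N^2(2X-Y)-Z\big]+N\,\Re\bar z(x+y).
\label{eq:cc}
\end{align}
At tree level $z=0$ and $x:y=\tilde u:\tilde t$, with $\tilde t=\hat t-m_c^2$ and $\tilde u=\hat u-m_c^2$. This reproduces the result of Ref.~\cite{source}. The virtual correction is the term of Eq.~\eqref{eq:cc} linear in the one-loop partial amplitudes, which can be found in Ref.~\cite{BSY}.

The channel $gg\to c\bar cg$ belongs to case I. Let $A_{a12}$ be the coefficient of $t^at^1t^2$ in the amplitude, and similarly for the other orderings (see Ref.~\cite{CE} for the massive amplitudes). Comparison with Eq.~\eqref{eq:dec} gives
\begin{equation}
(x_{31},x_{12},x_{24})=(A_{a12},A_{1a2},A_{12a}),\qquad
(y_{32},y_{21},y_{14})=(A_{a21},A_{2a1},A_{21a}).
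\end{equation}
Let $U_{ij}$ denote $U$ evaluated on $(x_{ij},y_{ij})$, and likewise for $U'$, $G$ and $E$. In units of $(N^2-1)/16$, with $\theta_k=4\Theta_k/N$, Eqs.~\eqref{eq:redU}--\eqref{eq:redd} become
\begin{align}
H^U&=2\,(U_{13}+U_{24}+U'_{14}+U'_{23}+G_{12}-E_{34}),\nonumber\\
h_1^{(f)}&=U_{13}+U'_{14}+G_{12}+\theta_1, & h_1^{(d)}&=U_{12}-U'_{12}-U_{13}+U'_{14},\nonumber\\
h_2^{(f)}&=U_{24}+U'_{23}+G_{12}+\theta_2, & h_2^{(d)}&=U'_{12}-U_{12}-U'_{23}+U_{24},\nonumber\\
h_3^{(f)}&=U_{13}+U'_{23}-E_{34}+\theta_3, & h_3^{(d)}&=U_{13}+U'_{23}-E_{34},\nonumber\\
h_4^{(f)}&=U_{24}+U'_{14}-E_{34}+\theta_4, & h_4^{(d)}&=-U_{24}-U'_{14}+E_{34}.
\label{eq:I}
\end{align}
With $b=2$, the hard functions are $h_3-h_2$ for a fragmenting charm quark and $h_4-h_2$ for an antiquark.

The channel $gq\to c\bar cq$ is case III with $y_j=0$, hence $\Theta_k=0$. Let $1,2$ be the charm pair and $b=4$. The $x_{ij}$ are read off from
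\[
2\M=x_{14}\,t^a_{14}\delta_{32}+x_{32}\,\delta_{14}t^a_{32}-\tfrac1N\big(x_{12}\,t^a_{12}\delta_{34}+x_{34}\,\delta_{12}t^a_{34}\big).
\]
With $X_{ij}=|x_{ij}|^2$, and in units of $(N^2-1)/16N$, a fragmenting charm quark has
\begin{align}
H^U&=2\big[(N^2-2)(X_{14}+X_{23})+2(X_{13}+X_{24})-X_{12}-X_{34}\big],\nonumber\\
\Inc f&=2(X_{13}-X_{24})-X_{12}+X_{34},\nonumber\\
\Inc d&=2(N^2-2)X_{14}+4(X_{13}+X_{24}-X_{23})-3(X_{12}+X_{34}).
\end{align}
The other assignments of $b$ and $c$ follow from Eqs.~\eqref{eq:redf} and \eqref{eq:III} in the same way.

\subsection{$p^\uparrow p\to\pi\,X$}

The virtual corrections to $gq\to gq$, $gq\to qg$ and $gg\to q\bar q$ are given by Eq.~\eqref{eq:four} with the one-loop amplitudes of Ref.~\cite{KST}. At tree level $z=0$ and $x:y=s_{a\bar q}:s_{aq}$, and we recover the corresponding LO functions of Ref.~\cite{source}.

For $gg\to gg$ write $\M=\sum_j(A_jS_j+B_j\delta_j)$. Here $S_j$ is $R_j$ with a plus sign between the two traces, and $\delta_j=\Tr(t^at^j)\Tr(t^it^l)$. The tree amplitude has $B_j^{(0)}=0$ and $\sum_jA_j^{(0)}=0$, so Eq.~\eqref{eq:trace} gives
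\[
\T_{ak}\M^{(0)}=-\frac N2\sum_{j\ne k}A^{(0)}_jS_j+A^{(0)}_k\sum_j\delta_j .
\]
In units of $(N^2-1)/16$, with $\Sigma_A=\sum_jA_j$ and $\Sigma_B=\sum_jB_j$, the required overlaps are
\begin{align*}
\langle S_j|\M\rangle&=2\Big[N^2A_j-NB_j-\frac{2(N^2-3)}{N^2}\Sigma_A+\frac{N^2-1}N\Sigma_B\Big],\\
\sum_j\langle\delta_j|\M\rangle&=\frac{2(2N^2-3)}N\Sigma_A+(N^2+1)\Sigma_B .
\end{align*}
The interference of the tree with a loop amplitude $(A_j,B_j)$ is therefore
\begin{equation}
h_k^{(f)}\Big|_{\rm virt}=2\,\Re\Big[\sum_{j\ne k}\bar A_j^{(0)}\,(N^2A_j-NB_j)-2\bar A_k^{(0)}\,(\Sigma_A+N\Sigma_B)\Big],\qquad h_k^{(d)}=0 .
\end{equation}
In the same units $H^U_{\rm LO}=2N^2\sum_j|A_j^{(0)}|^2$.

The real corrections can be evaluated in closed form. Take $p_a$ along the $z$ axis and define
\begin{equation}
\omega_j=\frac{p_j^x+ip_j^y}{s_{aj}}\,,\qquad \omega_{ij}=\omega_i-\omega_j\,,\qquad w_{ij}=|\omega_{ij}|^2=\frac{s_{ij}}{s_{ai}\,s_{aj}}\,.
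\end{equation}
Every nonzero massless five-parton tree amplitude is maximally helicity violating (MHV) or the conjugate of one. Its color-ordered parts depend on the ordering only through the chain of spinor products in the denominator~\cite{MP}. Placing $a$ between $i$ and $j$ thus supplies a factor $\langle ij\rangle/(\langle ia\rangle\langle aj\rangle)\propto\omega_{ij}$. This means that $m_j=\omega_j\,m$ for a single vector $m=xe_x+ye_y$, and so
\[
[\mathbf O]_{ij}=w_{ij}\langle m|\mathbf O|m\rangle .
\]
Conjugating both $\omega_j$ and $m$ leaves the results below unchanged.

Introduce $\alpha=\omega_{12}\omega_{34}$, $\beta=\omega_{13}\omega_{42}$ and $\gamma=\omega_{14}\omega_{23}$, whose sum is zero. Momentum conservation gives
\[
\sum_js_{aj}=0,\qquad \sum_js_{aj}\,\omega_j=0,\qquad \sum_js_{aj}|\omega_j|^2=-1 .
\]
The first two relations imply $\Im(\bar\omega_{il}\omega_{jl})=\epsilon_{ijkl}\,\rho\,s_{ak}$ with a single constant $\rho$. Shifting to $\omega_4=0$ and expanding, one finds $\Im(\bar\gamma\beta)=-\rho\sum_js_{aj}|\omega_j|^2=\rho$. Heron's formula and Eq.~\eqref{eq:theta} now yield
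\begin{equation}
4\rho^2=4|\beta|^2|\gamma|^2-\big(|\alpha|^2-|\beta|^2-|\gamma|^2\big)^2,\qquad
\Theta_k=\frac{4\kappa}N\,\rho\,s_{ak}\,\Im\bar xy .
\label{eq:rho}
\end{equation}

In cases I and II the spinor chains give $x\propto1/(\alpha\beta)$ and $y\propto1/(\alpha\gamma)$. Up to a common factor we may take $x=\gamma$ and $y=\beta$, so that
\begin{equation}
X=w_{14}w_{23},\qquad Y=w_{13}w_{24},\qquad Z=w_{12}w_{34},\qquad \Im\bar xy=\rho .
\end{equation}
The common factor cancels in $h_k/H^U$, and the unpolarized $H^U$ are known~\cite{Berends}.

For $gg\to q\bar qg$, $gq\to qgg$ and $g\bar q\to\bar qgg$, the result is Eq.~\eqref{eq:I} with
\begin{equation}
(U_{ij},U'_{ij},G_{ij},E_{ij})=w_{ij}\,(U,U',G,E),\qquad \theta_k=8\rho^2s_{ak}\,.
\end{equation}
For $gg\to ggg$ the $d$-type function vanishes, and
\begin{equation}
\frac{h_k^{(f)}}{H^U}=\frac{\sum_{j\ne k}w_{jk}\,\Omega_{jk}+48\,\rho^2s_{ak}/N^2}{2\sum_{i<j}w_{ij}\,\Omega_{ij}}\,,\qquad
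\Omega_{jk}=X+Y+Z-w_{jk}w_{il}\,,
\end{equation}
where $i,l$ in $\Omega_{jk}$ are the two legs other than $j,k$.

For $gq\to qq\bar q$ (case III) one has $x\propto1/\alpha$ and $y\propto1/\gamma$. The numerator is the squared spinor product of the two fermions of negative helicity~\cite{MP}. The two pairings interfere only when legs 1 and 3 have equal helicities. The helicity sum gives
\begin{gather}
X=\frac{s_{13}^2+s_{24}^2+s_{14}^2+s_{23}^2}{w_{12}w_{34}}\,,\qquad
Y=\frac{s_{13}^2+s_{24}^2+s_{12}^2+s_{34}^2}{w_{14}w_{23}}\,,\nonumber\\
\bar xy=\frac{s_{13}^2+s_{24}^2}{w_{12}w_{34}w_{14}w_{23}}\Big[\tfrac12\big(w_{13}w_{24}-w_{12}w_{34}-w_{14}w_{23}\big)-i\rho\Big].
\end{gather}
These are to be used in Table~\ref{tab} and Eqs.~\eqref{eq:redU}, \eqref{eq:redf}, \eqref{eq:III} and \eqref{eq:rho}. For $gq\to qq'\bar q'$ with different flavors, set $Y=\bar xy=0$. In every channel $H^{\rm Inc}=h_c-h_b$ for any choice of the incoming and fragmenting legs.

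\subsection{$p^\uparrow p\to\gamma\,X$}
\label{sec:gamma}

The only color tensor of $gq\to\gamma q$ is $t^a$, so $\Inc f=-\Inc d=-\frac12H^U$ at every loop order.

The real corrections have four colored partons and $z=0$. The photon changes only the factor common to the two MHV orderings, so
\[
X:Y:Z=w_{qg}:w_{\bar qg}:w_{q\bar q}=s_{a\bar q}s_{qg}:s_{aq}s_{\bar qg}:s_{ag}s_{q\bar q}.
\]
Labeling the final partons by their type, Eq.~\eqref{eq:four} gives
\begin{align}
\Inc f_{gq\to\gamma qg}=-\Inc d_{gq\to\gamma qg}&=-\frac12\,\frac{N^2s_{aq}s_{bg}-s_{ag}s_{bq}}{N^2(s_{aq}s_{bg}+s_{ab}s_{qg})-s_{ag}s_{bq}}\,H^U,\\
\Inc{f/d}_{gg\to\gamma q\bar q}&=-\frac{N^2}2\,\frac{s_{aq}s_{b\bar q}\pm s_{a\bar q}s_{bq}}{N^2(s_{aq}s_{b\bar q}+s_{a\bar q}s_{bq})-s_{ab}s_{q\bar q}}\,H^U .
\end{align}
For an incoming antiquark $\Inc d$ changes sign. In the $gg$ channel $\Inc d$ is odd under $q\leftrightarrow\bar q$, and it drops out if the two are not distinguished.

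Thus the $gq$ ($g\bar q$) channel probes only the combination $f_{1T}^{\perp g\,(f)}\mp f_{1T}^{\perp g\,(d)}$, in the real and virtual corrections as well as at LO. With one more gluon, the term $\theta_k$ in Eq.~\eqref{eq:I} distinguishes the two hard functions.

\subsection{The soft limit}

We finally ask whether real and virtual terms add up to a finite inclusive correction. Let $|B\rangle$ be a $2\to2$ Born amplitude and let $\mathbf O$ be either of the two operators defining $h_k$ in Eq.~\eqref{eq:h}. For an unobserved soft gluon of momentum $\ell$, set
\[
W_{ij}=\frac{p_i\cdot p_j}{(p_i\cdot\ell)(p_j\cdot\ell)}\,.
\]
Under the integral over $\d^3\ell/[2\ell^0(2\pi)^3]$, the standard eikonal current and its virtual counterpart~\cite{CS} contribute
\[
-g_s^2\sum_{i,j}W_{ij}\langle B|\T_i^A\,\mathbf O\,\T_j^A|B\rangle
\qquad\text{and}\qquad
\frac{g_s^2}2\sum_{i,j}W_{ij}\langle B|\{\T_{ij},\mathbf O\}|B\rangle ,
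\]
where the sums now include $a$. The Coulomb phase adds the expectation value of a commutator of two real symmetric operators. This vanishes, because $2\to2$ Born amplitudes can be chosen real.

The two terms sum to $\frac12g_s^2\sum_{i,j}W_{ij}\langle B|[\T_i^A,[\T_j^A,\mathbf O]]|B\rangle$. The operator $\mathbf O$ is a scalar product of adjoint operators on legs $a$ and $k$. The double commutator therefore equals $N\mathbf O$ for $(i,j)=(a,a)$ or $(k,k)$, equals $-N\mathbf O$ for $(a,k)$ or $(k,a)$, and is zero otherwise. Since $W_{aa}=0$,
\begin{equation}
h_k^{(f/d)}\Big|_{\rm real+virt}\ \longrightarrow\ -g_s^2N\Big(W_{ak}-\tfrac12W_{kk}\Big)\,h_k^{(f/d)}\Big|_{\rm LO}\,.
\label{eq:soft}
\end{equation}
The coefficient is the same for both Sivers functions and for every process.

Equation~\eqref{eq:psigg} provides a check. It gives $\Inc f+\frac12H^U\propto|A_b|^2$. In this ordering the soft gluon sits between $a$ and $b$, so the limit is $\frac12g_s^2NW_{ab}H^U_{\rm LO}$, as Eq.~\eqref{eq:soft} requires.

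The integral of Eq.~\eqref{eq:soft} diverges. The divergence is absent from the denominator of $A_N$, so it is not removed by the renormalization of $f_{b/p}$ and $D_{h/c}$. The mechanism is the failure of the Bloch--Nordsieck cancellation for non-singlet initial states, familiar from electroweak theory~\cite{CCC}. In twist-three calculations with the quark Sivers function, singularities of this kind are compensated by hard poles~\cite{VY,LRVY}, which the CGI-GPM does not contain.

\section{Concluding remarks}

We have extended the gluon Sivers hard functions of the CGI-GPM from tree-level $2\to2$ scattering to tree amplitudes of any multiplicity, and to the real and virtual corrections for $J/\psi$, $D$, $\pi$ and $\gamma$ production. The negative sign of the $f$-type function for $J/\psi$ survives real emission, and so does the combination of Sivers functions probed by photons. The absence of the $d$-type function in $J/\psi$ production does not.

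The $2\to3$ functions apply directly to final states with three resolved particles or jets, such as three jets, or a photon or $J/\psi$ with two jets. We have not obtained a finite next-to-leading order asymmetry for the fully inclusive processes. Equation~\eqref{eq:soft} shows that the one-gluon rules alone cannot provide one, and it fixes the soft term that any completion of the model must supply. The explicit results do not cover color-octet quarkonium channels or linearly polarized gluons, and no numerical study has been made.

\end{document}
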